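\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\graph}{\operatorname{graph}}
\DeclareMathOperator*{\argmin}{arg\,min}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{A short proof of the geometric and computational\\ hardness of bilevel programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolte, L\^e, Pauwels and Vaiter proved that the value functions of unconstrained polynomial bilevel programs are exactly the extended-real-valued semi-algebraic functions. We obtain this representation from one formula, checked in a few lines. The only ingredient is a polynomial with range $(0,+\infty)$. It encodes strict inequalities, and multiplying by it makes the minimizers of the lower level coincide with its zeros, even when there are none. We also give a direct proof of their second main result, the $\Sigma_2^p$-hardness of polynomial bilevel programming, and short proofs of their characterizations for compact lower-level sets.
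\end{abstract}

\section{Introduction}
Given $P,Q\colon\RR^n\times\RR^m\to\RR$ and a nonempty set $\cY\subseteq\RR^m$, we study the problem
\begin{equation}\label{eq:BP}\tag{BP}
\underset{x\in\RR^n}{\text{Minimize}}\quad P(x,y)\qquad\text{s.t.}\quad y\in\Theta(x):=\argmin_{y\in\cY}Q(x,y).
\end{equation}
Ties in the lower level are resolved optimistically, so the \emph{value function} of \eqref{eq:BP} is
\[
\varphi(x):=\inf_{y\in\Theta(x)}P(x,y),\qquad\text{with }\inf\emptyset=+\infty .
\]
The problem is \emph{polynomial} if $P$ and $Q$ are polynomials, and \emph{unconstrained} if $\cY=\RR^m$.

\subsubsection*{Motivation and aim}
The main theorem of Bolte, L\^e, Pauwels and Vaiter \cite{BLPV} says that every semi-algebraic function $f\colon\RR^n\to\RR\cup\{\pm\infty\}$ is the value function of an unconstrained polynomial problem. Polynomial data therefore guarantee no regularity of $\varphi$ beyond semi-algebraicity.

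It is easy to describe $f$ by the zeros of a nonnegative polynomial $G(x,\cdot)$. The obstacle is that $G(x,\cdot)$ may have minimizers when it has no zero, and these give $\varphi(x)$ a wrong value. The proof in \cite[Section 2.2]{BLPV} deals with this by encoding four sets: the graph of $f$, and the sets where $f$ is finite, $+\infty$ and $-\infty$. The four resulting polynomials are combined so that they switch one another on and off, and the lower level is solved separately in three regimes. Our aim is to remove this mechanism.

\subsubsection*{The idea in the smooth setting}
If $G\geq0$, then $e^uG$ has infimum $0$, whatever $G$ is. Its minimizers are therefore exactly its zeros. This already proves \cite[Theorem 1.1]{BLPV}, without the assumption made there that the domain is closed.

\begin{theorem}[Smooth bilevel problems]\label{thm:smooth}
Every lower semicontinuous $f\colon\RR^n\to\RR\cup\{\pm\infty\}$ is the value function of a problem with $C^\infty$ data and $\cY=\RR^2$.
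\end{theorem}
\begin{proof}
Every closed subset of a Euclidean space is the zero set of a $C^\infty$ function \cite[Theorem 2.29]{Lee}. As in \cite{BLPV}, let $h(x,t)$ be such a function for the epigraph of $f$. Put $P=t$ and $Q=e^u h(x,t)^2$. Then $\Theta(x)=\{(t,u)\mid t\geq f(x)\}$, so $\varphi=f$.
\end{proof}

This proof uses only one property of the exponential: its range is $(0,+\infty)$. A polynomial in two variables can have the same range.

\subsubsection*{Contributions}
\begin{enumerate}
\item \textbf{Geometric hardness.} We prove the main theorem of \cite{BLPV} in full (Theorem~\ref{thm:main}). The construction encodes one set instead of four, and the lower level is solved by the same argument for every $x$. It uses nothing from semi-algebraic geometry except the definitions.
\item \textbf{Computational hardness.} We prove $\Sigma_2^p$-hardness with the degree bound of \cite{BLPV} (Theorem~\ref{thm:hard}). The reduction starts directly from quantified satisfiability and produces small coefficients.
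\end{enumerate}
Section~\ref{sec:compact} treats compact sets $\cY$. Appendix~\ref{app:two} shows that two lower-level variables always suffice in the main theorem, and that one does not.

\subsubsection*{Connection to earlier work}
Theorems~\ref{thm:main}, \ref{thm:compact} and \ref{thm:hard} are due to \cite{BLPV}, apart from their quantitative refinements. We know of no other proof of the main theorem.

Encoding inequalities by slack variables, intersections by sums of squares, and unions by products is classical; see \cite{Motzkin,Pecker} and the liftings of \cite{LP}. It is also used in \cite{BLPV}. The polynomial $u^2+(1-uv)^2$ is the standard example with range $(0,+\infty)$; see \cite{Fernando}. A variant, $a\,u^2+(1-uv)^2$, is \emph{added} to the lower level in \cite{BLPV}, with a coefficient $a$ built to detect where $f=+\infty$. Our change is to use this polynomial as a \emph{factor}, after which nothing has to be detected, and to let it serve as the slack as well. Representations of algebraic and piecewise polynomial functions by a polynomial argmin in one variable are studied in \cite{HKL}.

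The link between multilevel programming and the polynomial hierarchy goes back to Jeroslow \cite{Jeroslow}. The reduction in \cite{BLPV} passes through the subset sum interval problem, whose hardness rests on \cite{EW}. We bypass that problem, but we keep from \cite{BLPV} the idea of a lower-level variable that tests whether $x$ is Boolean.

\section{Geometric hardness}

\subsection{Preliminaries}
We use the definitions of \cite{BLPV}.

\begin{definition}[Semi-algebraic sets and functions]\label{def:sa}
A subset of $\RR^d$ is \emph{semi-algebraic} if it can be written as
\begin{equation}\label{eq:sa}
\bigcup_{i=1}^{r}\{p_i=0,\ q_{i1}>0,\ \dots,\ q_{ik}>0\}
\end{equation}
with polynomials $p_i,q_{ij}$. (Adding inequalities $1>0$ makes $k$ the same for all $i$.) For $f\colon\RR^n\to\RR\cup\{\pm\infty\}$, let $\dom f$, $\dom^+f$ and $\dom^-f$ be the sets where $f$ is finite, $+\infty$ and $-\infty$. The function $f$ is \emph{semi-algebraic} if these three sets and $\graph f:=\{(x,f(x))\mid x\in\dom f\}$ are semi-algebraic.
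\end{definition}

The Tarski--Seidenberg theorem says that a set defined from semi-algebraic sets by Boolean operations and quantifiers over real variables is semi-algebraic \cite[Section 2.2]{BCR}. As in \cite{BLPV}, it gives the routine direction of the main theorem, and this is its only role there.

\begin{proposition}[Value functions are semi-algebraic]\label{prop:easy}
If $P,Q$ are polynomials and $\cY$ is semi-algebraic, for instance a box, then $\varphi$ is semi-algebraic.
\end{proposition}
\begin{proof}
We have $\varphi(x)<s$ if and only if
\[
\exists y\in\cY\ \ \forall y'\in\cY:\quad Q(x,y)\leq Q(x,y')\ \text{ and }\ P(x,y)<s .
\]
The set of such $s$ is $\emptyset$, $\RR$ or $(t,+\infty)$ exactly when $\varphi(x)$ is $+\infty$, $-\infty$ or the real number $t$. Apply the Tarski--Seidenberg theorem.
\end{proof}

Our substitute for the exponential is
\[
E(u,v):=u^2+(1-uv)^2 .
\]
\begin{lemma}[A polynomial onto the open half-line]\label{lem:E}
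$E(\RR^2)=(0,+\infty)$.
\end{lemma}
\begin{proof}
The two squares cannot vanish together, and $E(u,1/u)=u^2$ for $u\neq0$.
\end{proof}

\subsection{Value functions of unconstrained polynomial programs}

\begin{theorem}[Main theorem]\label{thm:main}
A function $f\colon\RR^n\to\RR\cup\{\pm\infty\}$ is semi-algebraic if and only if it is the value function of an unconstrained polynomial bilevel problem.
\end{theorem}
\begin{proof}
The ``if'' part is Proposition~\ref{prop:easy}. Conversely, let $f$ be semi-algebraic, and write the set
\[
A:=\graph f\ \cup\ (\dom^-f\times\RR)
\]
in the form \eqref{eq:sa}. Its fibre $A_x:=\{t\mid(x,t)\in A\}$ is $\{f(x)\}$, $\RR$ or $\emptyset$, and $\inf A_x=f(x)$. Take $y=(t,w_0,\dots,w_k)\in\RR\times(\RR^2)^{k+1}$ and
\begin{equation}\label{eq:main}
P:=t,\qquad
Q:=E(w_0)\prod_{i=1}^{r}\Big(p_i(x,t)^2+\sum_{j=1}^{k}\big(q_{ij}(x,t)-E(w_j)\big)^2\Big).
\end{equation}

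Fix $x$. We have $Q\geq0$, and $E(w_0)$ can be made arbitrarily small while the other variables stay fixed. So $Q(x,\cdot)$ has infimum $0$, and $\Theta(x)$ is its zero set.

Since $E(w_0)>0$, we have $Q=0$ if and only if, for some $i$,
\[
p_i(x,t)=0\qquad\text{and}\qquad q_{ij}(x,t)=E(w_j)\quad(j=1,\dots,k).
\]
By Lemma~\ref{lem:E}, such $i$ and $w_1,\dots,w_k$ exist if and only if $t\in A_x$. Thus the values of $P$ on $\Theta(x)$ form the set $A_x$, and $\varphi(x)=\inf A_x=f(x)$.
\end{proof}

\begin{remark}[Size of the construction]
If the four sets of Definition~\ref{def:sa} are each given by $\ell$ pieces with $k$ inequalities per piece, the construction of \cite{BLPV} has $4\ell k+3$ lower-level variables. Formula \eqref{eq:main} has $2k+3$. If the $p_i$ and $q_{ij}$ have degree at most $d$, then $\deg Q\leq4+2r\max(d,4)$.
\end{remark}

\subsection{Compact and convex lower-level sets}\label{sec:compact}
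The two characterizations of \cite{BLPV} for compact $\cY$ are independent of the main theorem. Their proofs below use two classical facts.
\begin{enumerate}
\item[(F1)] A semi-algebraic function $\rho\colon(0,+\infty)\to\RR$ satisfies $|\rho(s)|\leq s^N$ for some integer $N$ and all large $s$ \cite[Proposition 2.6.1]{BCR}.
\item[(F2)] A closed semi-algebraic set is a finite union of sets $\{q_{i1}\geq0,\dots,q_{ik}\geq0\}$ with polynomials $q_{ij}$ \cite[Theorem 2.7.2]{BCR}.
\end{enumerate}
For boxes we only condense the argument of \cite{BLPV}. For convex sets we replace its lift to all monomials of bounded degree by a lift to a sphere, a device familiar from computational geometry \cite{Brown}. This case then needs neither (F2) nor the box case.

\begin{theorem}[Compact lower-level sets]\label{thm:compact}
The following are equivalent for $f\colon\RR^n\to\RR\cup\{\pm\infty\}$.
\begin{enumerate}
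\item[(a)] $f$ is semi-algebraic, lower semicontinuous, and bounded on compact sets.
\item[(b)] $f$ is the value function of a polynomial problem in which $\cY$ is a compact box.
\item[(c)] $f$ is the value function of a polynomial problem in which $\cY$ is compact, convex and semi-algebraic, and each $Q(x,\cdot)$ is convex.
\end{enumerate}
In \textup{(c)} one can take $\cY\subset\RR^{n+2}$ and $Q$ linear in $y$.
\end{theorem}
\begin{proof}
Assume (b) or (c). By Proposition~\ref{prop:easy}, $\varphi$ is semi-algebraic. Each $\Theta(x)$ is nonempty and compact, so $|\varphi(x)|\leq\max_{\cY}|P(x,\cdot)|$. The epigraph of $\varphi$ is the projection, along the compact set $\cY$, of the closed set
\[
\{(x,t,y)\mid y\in\cY,\ P(x,y)\leq t,\ Q(x,y)\leq Q(x,y')\text{ for all }y'\in\cY\}.
\]
It is therefore closed, and (a) holds.

Now assume (a). Applying (F1) to $\rho(s)=\sup_{\|x\|\leq s}|f(x)|$ gives a polynomial $M(x)=C(1+\|x\|^2)^N>0$ with $|f|\leq M$. The function $g:=f/M$ is semi-algebraic and lower semicontinuous, with values in $[-1,1]$. In both constructions $t$ is a lower-level variable and $P:=M(x)\,t$. It suffices to show that the least value of $t$ on $\Theta(x)$ is $g(x)$.

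\emph{Proof of} (b). Write the epigraph of $g$ as in (F2). For $(t,z)\in\cY:=[-1,1]\times[0,1]^k$, put
\[
Q:=\prod_i\sum_{j=1}^k\big(q_{ij}(x,t)-(1+q_{ij}(x,t)^2)\,z_j\big)^2 .
\]
The equation $q=(1+q^2)z$ has a solution $z\in[0,1]$ if and only if $q\geq0$. So the values of $t$ at the zeros of $Q(x,\cdot)$ in $\cY$ form the nonempty interval $[g(x),1]$. Since $Q\geq0$, these zeros form $\Theta(x)$.

\emph{Proof of} (c). Let $\sigma(x):=(2x,\|x\|^2-1)/(1+\|x\|^2)$, a homeomorphism from $\RR^n$ onto the unit sphere of $\RR^{n+1}$ minus a point. Let $K$ be the closure of $\{(\sigma(x),g(x))\mid x\in\RR^n\}$ and $\cY$ its convex hull. By the theorems of Carath\'eodory and Tarski--Seidenberg, $\cY$ is compact and semi-algebraic. For $y=(\omega,t)$, take the polynomial
\[
Q:=-(1+\|x\|^2)\,\langle\sigma(x),\omega\rangle .
\]
On $\cY$ we have $\|\omega\|\leq1$, so $\Theta(x)=\{(\omega,t)\in\cY\mid\omega=\sigma(x)\}$. This set contains $(\sigma(x),g(x))$. Since $\sigma(x)$ is an extreme point of the unit ball, every point of $\Theta(x)$ is a convex combination of points $(\sigma(x),t')\in K$. Each of these is a limit of points $(\sigma(x_l),g(x_l))$, necessarily with $x_l\to x$. Hence $t'\geq g(x)$ by lower semicontinuity.
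\end{proof}

\subsection{Summary and the pessimistic formulation}
Table~\ref{tab:summary} lists the exact characterizations of \cite{BLPV}, all of which are proved above.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Objective $Q(x,\cdot)$ & Set $\cY$ & Value functions & Theorem\\
\midrule
arbitrary & $\RR^m$ (or unbounded boxes) & SA & \ref{thm:main}\\
arbitrary & compact box & SA, LSC, CB & \ref{thm:compact}\\
convex & compact, convex, semi-algebraic & SA, LSC, CB & \ref{thm:compact}\\
\bottomrule
\end{tabular}
\caption{Value functions of polynomial problems. SA: semi-algebraic. LSC: lower semicontinuous. CB: bounded on compact sets.}\label{tab:summary}
\end{table}

The pessimistic value function $x\mapsto\sup_{y\in\Theta(x)}P(x,y)$ is the negative of the optimistic value function of $(-P,Q)$. So the table also holds for pessimistic problems, with upper in place of lower semicontinuity. In \eqref{eq:main}, $P$ is constant on $\Theta(x)$ wherever $f(x)$ is finite. A real-valued $f$ is thus represented under every rule for resolving ties.

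\section{Computational hardness}

\subsection{Preliminaries on quantified satisfiability}
\begin{problem}[Two-level satisfiability]\label{prob:qsat}
Let $\psi(x,b)$ be a conjunction of clauses with at most three literals each. Decide whether there is $x\in\{0,1\}^n$ such that $\psi(x,b)$ is false for every $b\in\{0,1\}^m$.
\end{problem}
Since $\neg\psi$ is in 3-disjunctive normal form, this is the standard $\Sigma_2^p$-complete problem \cite{Stockmeyer,Wrathall}. After deleting repeated literals and tautological clauses, we may assume that no variable occurs twice in a clause.

\subsection{A direct reduction}
\begin{theorem}[$\Sigma_2^p$-hardness]\label{thm:hard}
The following problem is $\Sigma_2^p$-hard: given polynomials $P,Q$ of degree at most five, a compact box $\cY$ and a constant $c$, decide whether $\inf_{x\in\RR^n}\varphi(x)<c$. It remains so when $c=0$, $\cY$ is a unit cube, and the coefficients are integers written in unary.
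\end{theorem}
\begin{proof}
Take an instance $\psi$ of Problem~\ref{prob:qsat}. As usual, read the literals as the polynomials $x_i$, $1-x_i$, $b_j$, $1-b_j$, and put
\[
V(x,b):=\sum_{\text{clauses }C}\ \prod_{\lambda\in C}(1-\lambda).
\]
Then $V$ has degree at most three, is affine in each variable, and counts the false clauses at Boolean points. So for Boolean $x$, the minimum $\mu(x)$ of $V(x,\cdot)$ on $[0,1]^m$ is attained at a vertex. It is a nonnegative integer, and it is positive if and only if $\psi(x,\cdot)$ is unsatisfiable. For $y=(b,z)\in\cY:=[0,1]^{m+1}$, set
\[
P:=-z\,V(x,b),\qquad Q:=V(x,b)+z\sum_{i=1}^n x_i^2(1-x_i)^2 .
\]
These polynomials are computed in polynomial time and have degree at most five. Their coefficients are integers, bounded in absolute value by the larger of $2$ and the number of clauses.

The lower level minimizes over $b$ and $z$ separately. If $x$ is not Boolean, it forces $z=0$, so $\varphi(x)=0$. If $x$ is Boolean, it leaves $z\in[0,1]$ free, so $\varphi(x)=-\mu(x)$. Hence $\inf\varphi\leq-1$ if the answer is yes, and $\inf\varphi=0$ if it is no.
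\end{proof}

\section{Conclusion}
Multiplying a nonnegative polynomial by $E$ turns its zero set into its set of minimizers. With this observation, the main theorem of \cite{BLPV} reduces to writing one semi-algebraic set as the projection of a zero set. The polynomial $E$ is not convex, so the method does not reach convex lower levels over boxes. We have not reproved the inclusions of \cite{BLPV} for piecewise polynomials in that setting, and we do not decide whether they are sharp.

\appendix
\section{The number of lower-level variables}\label{app:two}
Motzkin proved that every semi-algebraic subset of $\RR^d$ is the projection of a real algebraic subset of $\RR^{d+1}$ \cite{Motzkin}; see also \cite{Pecker}. We use this theorem only here.

\begin{proposition}[Two variables suffice, one does not]
In Theorem~\ref{thm:main} one can always take $\cY=\RR^2$. If $n\geq2$, one cannot always take $\cY=\RR$.
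\end{proposition}
\begin{proof}
Let $A$ be as in the proof of Theorem~\ref{thm:main}. By Motzkin's theorem and a sum of squares, there is a polynomial $G\geq0$ with $A=\{(x,t)\mid\exists z\in\RR,\ G(x,t,z)=0\}$. For $y=(t,v)$, put
\[
P:=t,\qquad Q:=E(t,v)\,G\big(x,t,v(1-tv)^2\big).
\]
Along $v=1/t$ we have $Q=t^2G(x,t,0)$, which tends to $0$ as $t\to0$. So $\Theta(x)$ is again the zero set of $Q(x,\cdot)$. For each $t$, the polynomial $v\mapsto v(1-tv)^2$ has odd degree and is therefore onto $\RR$. Thus $P$ takes on $\Theta(x)$ exactly the values in $A_x$, and $\varphi=f$.

For the second claim, let $f$ be $0$ on $U:=\{x_1>0,\ x_2>0\}$ and $+\infty$ elsewhere. Suppose $\varphi=f$ with $\cY=\RR$, so that $\Theta(x)\neq\emptyset$ exactly on $U$. Then $Q$ has some degree $d\geq1$ in $y$; let $a(x)$ be its leading coefficient. Where $a(x)\neq0$, a minimizer exists if and only if $d$ is even and $a(x)>0$. Hence $d$ is even and, off its zero set, $a$ is positive exactly on $U$. Write $a=x_1^e\,\tilde a$ with $\tilde a$ not identically zero on $\{x_1=0\}$. This hyperplane contains points where $\tilde a\neq0$ and $x_2>0$, and points where $\tilde a\neq0$ and $x_2<0$. As $x_1$ crosses $0$, the sign of $a$ changes at the former and not at the latter. So $e$ is both odd and even, a contradiction.
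\end{proof}

\end{document}
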